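# The homogeneously Suslin sets of $M_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $M_n$, the minimal iterable inner model with $n\ge1$ Woodin cardinals, we show that the homogeneously Suslin sets are exactly the correctly $\mathbf\Delta^1_{n+1}$ sets. This solves a problem of Schlutzenberg, and for $n=1$ it proves his conjecture. In particular, every analytic set is homogeneously Suslin in $M_1$. The main step holds in every tame mouse with a Woodin cardinal.

## 1. Introduction

Reals are elements of $\omega^\omega$. A *tower* is a sequence $(m_k)_{k<\omega}$, where $m_k$ is a countably complete ultrafilter on $Z^k$ and $m_{k+1}$ projects to $m_k$. It is *well-founded* if, whenever $X_k\in m_k$ for all $k$, some $t\in Z^\omega$ has $t{\restriction}k\in X_k$ for all $k$.

A set $A$ of reals is *$\kappa$-homogeneously Suslin* if there are $\kappa$-complete ultrafilters $m_s$, for $s\in\omega^{<\omega}$, such that each $(m_{x\restriction k})_k$ is a tower, well-founded exactly when $x\in A$. It is *homogeneously Suslin* if this holds with $\kappa=\omega_1$. This is equivalent to the definition by homogeneous trees [12].

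We call $A$ *$\delta$-universally Baire* if there are trees $B_0,B_1$ with $A=p[B_1]$ which project to complements after forcing with $\mathrm{Col}(\omega,\delta)$.

### Previous results

* If there is a measurable cardinal, every $\mathbf\Pi^1_1$ set is homogeneously Suslin (Martin [4]). In $M_n$, every $\mathbf\Pi^1_n$ set is (Martin–Steel [5]).
* If $\kappa<\delta'<\delta$ and both $\delta'$ and $\delta$ are Woodin, every $\delta$-universally Baire set is $\kappa$-homogeneously Suslin (Martin, Steel and Woodin; see [12]).
* Every homogeneously Suslin set is $\mathbf\Pi^1_1$ if $0^{\rm long}$ does not exist, or if $V=K$ below a $\mu$-measurable cardinal (Koepke–Schindler [3]). Schlutzenberg [9, 10] extended the second result to mice at the level of $0^{¶}$.
* In $M_n$, every homogeneously Suslin set is *correctly* $\mathbf\Delta^1_{n+1}$. That is, it has $\mathbf\Sigma^1_{n+1}$ and $\mathbf\Pi^1_{n+1}$ definitions in $M_n$ which are also equivalent in $V$ (Schlutzenberg [9, Theorem 6.3], [10]).

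Schlutzenberg left open where the homogeneously Suslin sets of $M_n$ lie between $\mathbf\Pi^1_n$ and correctly $\mathbf\Delta^1_{n+1}$ [9, §1]. He conjectured that in $M_1$ the upper bound is attained [9, §6].

### New results

**Theorem A.** *Let $1\le n<\omega$, and suppose $M_n^\#$ exists and is fully iterable. The following hold in $M_n$, where $\delta_0$ is the least Woodin cardinal.*

1. *If $\delta$ is Woodin, every $\delta$-universally Baire set is $\kappa$-homogeneously Suslin for all $\kappa<\delta$.*
2. *The homogeneously Suslin sets, the $\delta_0$-universally Baire sets and the correctly $\mathbf\Delta^1_{n+1}$ sets coincide.*

Thus in $M_n$ the second Woodin cardinal can be removed from the Martin–Steel–Woodin theorem. We do not know whether it can be removed in ZFC. Theorem A follows from a more general result.

**Theorem B.** *Let $\mathcal M$ be a countable, tame, $(\omega_1+1)$-iterable premouse satisfying ZFC. Let $\delta$ be a Woodin cardinal of $\mathcal M$ which is not a limit of Woodin cardinals. Then in $\mathcal M$, for every $\delta$-universally Baire set $A$ and every $\kappa<\delta$, some $\kappa$-homogeneously Suslin set is not a continuous preimage of $A$.*

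### Method

The use of countable hulls resembles that in Schindler's proof that $K^M$ is an iterate of $K$ when $M$ is countably closed [8]. He takes a countable hull embedding $\sigma$ and lifts objects from the hull by $\sigma$. Since $\sigma$ is countable, the lifted system belongs to the target model, and questions of well-foundedness can be settled there.

We lift measures where he lifts phalanxes. The set in Theorem B is defined by the $\sigma$-lift of the hull's tree of measures. This lifted system belongs to every iterate of $\mathcal M$. Hence a continuous reduction to $A$, assumed correct only on reals of $\mathcal M$, must also be correct on external towers coming from iterates of the hull (§5). We then use Woodin's extender algebra and a boundedness argument to show that no reduction can be correct on all those towers.

## 2. Background

We follow Steel [11] for premice and iteration trees. *Iterable* means $(\omega_1+1)$-iterable for normal trees. Woodinness in a premouse is witnessed by extenders $E$ on its sequence, and we may take their natural lengths $\nu(E)$ to be inaccessible. A premouse $P$ is *tame* if no $E$ on its sequence has $\mathrm{crit}(E)\le\beta<\mathrm{lh}(E)$ with $\beta$ Woodin in $P|\mathrm{lh}(E)$.

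We use the copying construction, $\Sigma^1_1$ absoluteness and boundedness, and the following results.

**(F1) Branch uniqueness** (Martin–Steel [6]; see [11, §6]). Let $b\ne c$ be cofinal branches of a normal tree $\mathcal U$, and let $\beta=\delta(\mathcal U)$. If $\beta$ and $X\subseteq\beta$ belong to the well-founded parts of both branch models, then $X$ is not a counterexample to the Woodinness of $\beta$.

**(F2) Uniqueness of Q-structures** (see [11, §6]). Let $P$ be a tame premouse satisfying ZFC, and let $\beta$ be a limit cardinal of $P$ which is not Woodin. Let $Q(P,\beta)$ be the least initial segment of $P$ extending $P|\beta$ over which a counterexample to Woodinness is definable. It is sound, it has size $\beta$ in $P$, and none of its extenders overlaps $\beta$. By comparison, if $P|\beta=P'|\beta$ and both $Q(P,\beta)$ and $Q(P',\beta)$ are iterable above $\beta$, then they are equal.

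**(F3)** (Neeman [7, §6]). If $\delta$ is Woodin, every $\delta$-universally Baire set is determined.

**(F4)** (Schlutzenberg [9, §6], [10]). In $M_n$, the correctly $\mathbf\Delta^1_{n+1}$ sets are exactly the $\delta_0$-universally Baire sets, and every homogeneously Suslin set is one of them.

## 3. Towers and the extender algebra

Fix $\mathcal M,\delta,\kappa$ as in Theorem B. Definitions are made in $\mathcal M$, and $V_\alpha$ denotes a rank initial segment of the model under discussion. **Reals, branches, towers and valuations may lie outside that model unless we say otherwise.**

### Good and bad towers

Regard each real $z$ as coding a structure $H_z$ with universe $\omega$ in the language of premice. For inaccessible $\lambda<\delta$, let $T_\lambda$ be the usual tree on $\omega\times(\lambda+1)$ of attempts to build $z$ and an elementary embedding $H_z\to\mathcal M|\lambda$. Arrange that its first ordinal coordinate is $\lambda$, and put $T=\bigcup_\lambda T_\lambda$.

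Fix $\mu\in(\kappa,\delta)$ which is $T$-reflecting in $\delta$ and lies above all Woodin cardinals less than $\delta$. Put $\gamma=\mu+\omega$.

Let $\mathcal Y$ be the tree whose $k$th level consists of the $\mu$-complete ultrafilters on $(\omega\times\mu)^k$, principal ones included, ordered by projection. From now on a *tower* is a branch $y$ of $\mathcal Y$. It *lies over* a real $z$ if
$$T\cap(\{z{\restriction}k\}\times\mu^k)\in y(k)\quad\text{for all }k.$$

A *labelled tree* is a pair $(R,c)\in V_\delta$, where $R$ is a tree of finite sequences and $c:R\to\mathcal Y$ preserves order and levels. A branch $t$ of $R$ gives the tower $c[t]=(c(t{\restriction}k))_k$.

* $(R,c)$ is *good* if $\mathcal M$ satisfies "$c[t]$ is well-founded for every branch $t$".
* $(R,c)$ is *bad* if $\mathcal M$ satisfies "$c[t]$ is ill-founded for every branch $t$".

A tower is *good* (respectively *bad*) if it equals $c[t]$ for some branch $t$, possibly external, of a good (respectively bad) labelled tree.

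The first lemma uses Woodin's device of deriving measures from the nodes of a tree.

**Lemma 1.** *If $z\in p[T]$, some good tower lies over $z$.*

*Proof.* Suppose $z\in p[T_\lambda]$. Choose a total extender $E$ of $\mathcal M$ with critical point $\mu$, with $\nu(E)>\lambda$ inaccessible, and with
$$i_E(T)\cap V_{\nu(E)}=T\cap V_{\nu(E)}.$$
For $r\in T_\lambda$ of length $k$, put
$$c(r)=\{X\subseteq(\omega\times\mu)^k:r\in i_E(X)\}.$$
If $t$ is a branch of $T_\lambda$ with first coordinate $z$, then $c[t]$ lies over $z$.

To see that $(T_\lambda,c)$ is good, work in $\mathcal M$. Let $t$ be a branch and let $X_k\in c(t{\restriction}k)$ for all $k$. Let $S$ be the tree of sequences $r$ with $r{\restriction}k\in X_k$ for all $k\le|r|$. Then $t$ is a branch of $i_E(S)$. By absoluteness and elementarity, $S$ has a branch. ∎

### Formulas

Let $\mathcal L$ be the set of propositional formulas in $V_\delta$ built from atoms $\dot a$, for $a\in V_\gamma$, by negation and set-sized disjunction. A *valuation* is a set $X\subseteq V_\gamma$; it satisfies $\dot a$ when $a\in X$. We identify a tower with its range, so towers are valuations.

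Let $\mathcal E$ consist of the extenders $E$ on the sequence such that $\gamma<\mathrm{crit}(E)<\nu(E)<\delta$ and $\nu(E)$ is inaccessible. Each $E\in\mathcal E$ induces the axioms
$$\psi\to\bigvee\Phi,\qquad\text{where }\ \Phi\subseteq\mathcal L\cap V_{\mathrm{crit}(E)}\ \text{ and }\ \psi\in i_E(\Phi)\cap V_{\nu(E)}.$$
For $\eta\le\delta$, let $\mathrm{Ax}_\eta$ be the set of axioms induced by members of $\mathcal E$ of length less than $\eta$.

Call $\varphi\in\mathcal L$ *null* if, for some $\eta<\delta$, no valuation satisfies both $\varphi$ and $\mathrm{Ax}_\eta$. Otherwise call it *positive*. Define *good-null* and *bad-null* in the same way, with "good tower" or "bad tower" in place of "valuation".

These notions are first-order over $\mathcal M$. Indeed, the assertion
$$\text{“some branch }t\text{ of }R\text{ through }r\text{ has }c[t]\models\varphi\text{”}\tag{1}$$
is $\Sigma^1_1$ in any real coding the parameters. Since $\mathcal M$ is countable, (1) holds exactly when a sufficiently large collapse forces it over $\mathcal M$. The same applies to satisfiability by a valuation. Since $\delta$ is regular in $\mathcal M$, each of the three classes of null formulas is closed under disjunctions belonging to $\mathcal L$.

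The extender algebra $\mathbb B$ is the set of positive formulas, with $\varphi\le\psi$ when $\varphi\wedge\neg\psi$ is null. Two conditions are compatible exactly when their conjunction is positive.

All of this makes sense in any countable transitive premouse elementarily equivalent, with corresponding parameters, to $\mathcal M|\theta$ for a regular $\theta>\delta^{++}$. The proofs of Lemmas 2 and 3 apply to these models too. Only Lemma 2(c) needs iterability.

In the next lemma, (a) is due to Hjorth [2] and (b), (c) are due to Woodin; see [1] and [11, §7]. We recall the proofs.

**Lemma 2.**

(a) *$\mathbb B\times\mathbb B$ is $\delta$-c.c.*

(b) *If $X\models\mathrm{Ax}_\delta$, then $G_X=\{\varphi\in\mathcal L:X\models\varphi\}$ is $\mathbb B$-generic over $\mathcal M$, and $X\in\mathcal M[G_X]$.*

(c) *Let $X$ be a valuation and let $\eta\le\delta$ be inaccessible. Any iteration strategy for $\mathcal M$ yields a countable normal tree without drops, based on $\mathcal M|\eta$ and with critical points above $\gamma$, whose iteration map $i$ satisfies $X\models i(\mathrm{Ax}_\eta)$.*

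*Proof.* (a) Let $D\in\mathcal M$ be an antichain, and let $\alpha>\gamma$ be $D$-reflecting in $\delta$. Suppose $(\varphi_0,\varphi_1)\in D\setminus V_\alpha$. For $j<2$, let $\Phi_j$ be the set of formulas in $V_\alpha$ whose conjunction with $\varphi_j$ is null. Then
$$D\cap V_\alpha\subseteq(\Phi_0\times V_\alpha)\cup(V_\alpha\times\Phi_1).$$
Choose $E\in\mathcal E$ with critical point $\alpha$ such that $(\varphi_0,\varphi_1)\in i_E(D\cap V_\alpha)\cap V_{\nu(E)}$. For some $j$ we have $\varphi_j\in i_E(\Phi_j)$, so $\varphi_j\to\bigvee\Phi_j$ is an axiom. But $\varphi_j\wedge\bigvee\Phi_j$ is null. Hence $\varphi_j$ is null, a contradiction. Thus $D\subseteq V_\alpha$.

(b) $X$ satisfies no null formula, so $G_X$ is a filter. If $D\in\mathcal M$ is a maximal antichain, then $\bigvee D\in\mathcal L$ by (a), and its negation is null. So $G_X$ meets $D$. Finally, $X=\{a:\dot a\in G_X\}$.

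(c) At each stage use the shortest extender inducing an axiom, in the current image of $\mathrm{Ax}_\eta$, which $X$ violates. Coherence and the inaccessibility of the natural lengths make the resulting tree normal and without drops. Suppose it reaches length $\omega_1+1$.

Take a countable hull containing the tree and $X$, with uncollapse $\pi$ and critical point $\alpha$. As in the comparison lemma, $\alpha$ lies on the branch to $\omega_1$, and $\pi$ agrees with $i_{\alpha,\omega_1}$ on the $\alpha$th model. Let $E$ be the next extender used on this branch, and let $\psi\to\bigvee\Phi$ be its violated axiom. Then $\Phi$ belongs to the $\alpha$th model. Later critical points on the branch are at least $\nu(E)$, so
$$\psi\in i_{\alpha,\omega_1}(\Phi)=\pi(\Phi).$$
Hence $X\models\bigvee\pi(\Phi)$. Since $\pi(X)=X$, elementarity gives $X\models\bigvee\Phi$, a contradiction. ∎

The next lemma produces towers meeting predense sets which need not belong to the model.

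**Lemma 3.** *Let $\eta\in(\gamma,\delta)$ be a limit ordinal, and suppose $b\in\mathbb B\cap V_\eta$ is not good-null. For $k<\omega$, let $D_k\subseteq\mathbb B\cap V_\eta$ be predense below $b$ in $\mathbb B$. Then some good tower satisfies a member of each $D_k$ and satisfies no null formula in $V_\eta$. The same holds with "bad" in place of "good".*

*Proof.* Choose $\xi<\delta$ such that every null formula in $V_{\eta+\omega}$ is inconsistent with $\mathrm{Ax}_\xi$. Fix a good labelled tree $(R,c)$ with a branch whose tower satisfies $b$ and $\mathrm{Ax}_\xi$. For $r\in R$ and $\varphi\in\mathcal L\cap V_\eta$, let $K(r,\varphi)$ be the set of branches $t$ through $r$ such that $c[t]$ satisfies $b$, $\varphi$ and $\mathrm{Ax}_\xi$.

We first show:
$$\text{if }K(r,\varphi)\ne\emptyset\text{ and }k<\omega,\text{ then }K(r,\varphi\wedge d)\ne\emptyset\text{ for some }d\in D_k.\tag{2}$$
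Put
$$\Gamma=\{\psi\in\mathcal L\cap V_\eta:K(r,\varphi\wedge\neg\psi)=\emptyset\}.$$
By the absoluteness of (1), $\Gamma\in\mathcal M$. So $\chi=\bigwedge\Gamma$ belongs to $V_{\eta+\omega}$. The tower of any member of $K(r,\varphi)$ satisfies $\chi$ and $\mathrm{Ax}_\xi$, so $\chi$ is positive. Since $b\in\Gamma$, we have $\chi\le b$. Choose $d\in D_k$ compatible with $\chi$. Then $\neg d\notin\Gamma$, which proves (2).

Outside $\mathcal M$, enumerate $\mathcal L\cap V_\eta$ as $(\psi_k)_{k<\omega}$. We choose formulas $\varphi_k\in V_\eta$ and branches $t_k\in K(\emptyset,\varphi_k)$, starting with $\varphi_0=b$.

Given $\varphi_k$ and $t_k$, conjoin to $\varphi_k$ whichever of $\psi_k,\neg\psi_k$ holds in $c[t_k]$. If $\psi_k$ is a disjunction true in $c[t_k]$, also conjoin one of its true disjuncts. Call the result $\varphi'$. By (2), choose $d\in D_k$ and
$$t_{k+1}\in K(t_k{\restriction}k,\ \varphi'\wedge d),$$
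and put $\varphi_{k+1}=\varphi'\wedge d$.

Let $t=\bigcup_k t_k{\restriction}k$. The truth value of each $\psi\in\mathcal L\cap V_\eta$ in $c[t_k]$ is eventually constant. By induction on $\psi$, this eventual value is its value in $c[t]$:

* The value of an atom depends on a finite part of the branch.
* Negation is immediate.
* An eventually false disjunction has all its disjuncts eventually false. An eventually true disjunction has an eventually true disjunct, by construction.

So $c[t]$ satisfies a member of each $D_k$. It satisfies no null formula in $V_\eta$, since no $c[t_k]$ does. The proof for bad towers is identical. ∎

## 4. Good and bad towers cannot be separated

Let $K$ be a premouse. A *$K$-certificate for a real $z$* is a tuple $(\mathfrak A,H,\mathcal U,\xi,\pi)$ as follows. The structure $\mathfrak A$ is a countable $\omega$-model of $\mathrm{ZFC}^-$, possibly ill-founded. It contains $z,H,\mathcal U,\xi$ and satisfies:

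1. $H$ is a tame premouse satisfying ZFC, and $H\cong H_z$.
2. $\mathcal U$ is a normal iteration tree on $H$, without drops, with a last model $H'$. It is based on $H|\eta$ for some inaccessible $\eta$ of $H$.
3. Some ordinal is above all Woodin cardinals of $H$ and below all critical points of $\mathcal U$.
4. $\xi$ is inaccessible in $H'$ and exceeds the supremum of the lengths of the extenders of $\mathcal U$.

Finally, $\pi:(H'|\xi)^{\mathfrak A}\to K$ is an elementary embedding, which need not belong to $\mathfrak A$.

The *height* of the certificate is the linear order of the ordinals of $H'$.

**Lemma 4.** *Let $\rho<\delta$ be inaccessible. If $z\in p[T]$, every $\mathcal M|\rho$-certificate for $z$ has well-founded height.*

*Proof.* The structure $H$ embeds elementarily into some $\mathcal M|\lambda$. So it is well-founded and has an iteration strategy $\Lambda$. Likewise, $\pi$ shows that $H'|\xi$ is well-founded and iterable. The lengths of the extenders of $\mathcal U$ increase and stay below $\xi$, so the length of $\mathcal U$ is a genuine countable ordinal.

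We show by induction that $\mathcal U$ is a genuine iteration tree according to $\Lambda$. Since $\mathfrak A$ is an $\omega$-model, it computes ultrapowers and direct limits correctly up to isomorphism. Thus only the choice of branch at a limit stage $\alpha$ needs checking.

Put
$$b=\Lambda(\mathcal U{\restriction}\alpha),\qquad c=[0,\alpha)_{\mathcal U},\qquad\beta=\delta(\mathcal U{\restriction}\alpha),$$
and let $M_b,M_c$ be the branch models. By conditions 2–4, $\beta$ is a limit cardinal and is not Woodin, both in $M_b$ and in $H'|\xi$. These two models agree below $\beta$.

The structure $Q(M_b,\beta)$ is iterable above $\beta$ by $\Lambda$. The structure $Q(H'|\xi,\beta)$ is iterable above $\beta$ because $H'|\xi$ is iterable. By (F2), they are the same structure $Q$.

This $Q$ belongs to the well-founded part of $M_c$. That is clear if $M_c=H'$. Otherwise $M_c$ agrees with $H'$ below $\mathrm{lh}(E^{\mathcal U}_\alpha)$, which is a cardinal of $H'$ between $\beta$ and $\xi$, and $Q$ has size $\beta$ in $H'$.

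So a counterexample to the Woodinness of $\beta$ belongs to the well-founded parts of both $M_b$ and $M_c$. By (F1), $b=c$. This completes the induction, and hence $H'$ is well-founded. ∎

**Proposition 5.** *There is $b^*\in\mathbb B$ such that no condition $b\le b^*$ is good-null or bad-null.*

*Proof.* Suppose not. Then $\mathcal M$ has a maximal antichain $D$ each of whose members is good-null or bad-null. By Lemma 2(a), $D\in V_\delta$. Let $\zeta$ be the disjunction of its bad-null members. Then $\zeta$ is bad-null. Since $\neg\bigvee D$ is null, $\neg\zeta$ is good-null.

Choose an inaccessible $\eta\in(\gamma,\delta)$ witnessing both facts, and put $Z=\zeta\wedge\bigwedge\mathrm{Ax}_\eta$. Then:

* **(i)** every good tower satisfying $\mathrm{Ax}_\eta$ satisfies $Z$;
* **(ii)** no bad tower satisfies $Z$.

Both statements are first-order over $\mathcal M$. Fix inaccessibles $\eta<\rho<\lambda<\delta$ with $Z\in V_\rho$.

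*Step 1: a bad tree.* In $\mathcal M$, form the tree $R$ of attempts to build

* a real $z$ and a tower $y$ lying over $z$;
* an $\mathcal M|\rho$-certificate for $z$;
* an infinite descending sequence in the height of that certificate.

The requirements on $\mathfrak A$ are Borel conditions on a real coding it. The tower $y$ and the map $\pi$ are built by finite approximations. So we may take $R\in V_\delta$, defined so that in every outer model its branches give exactly the listed objects. Label its nodes by the approximations to $y$.

This labelled tree is bad. Suppose a branch in $\mathcal M$ gave a tower $y$ which is well-founded in $\mathcal M$. Since $y$ lies over $z$, well-foundedness gives $z\in p[T]$. The descending sequence then contradicts Lemma 4.

*Step 2: a tall certificate.* Outside $\mathcal M$, choose $z_0$ with $H_{z_0}\cong\mathcal M|\lambda$. By Lemma 1, some good tower $y_0$ lies over $z_0$. Apply Lemma 2(c) to $y_0$ and $\eta$. We obtain a tree $\mathcal U$ with iteration map $i:\mathcal M\to\mathcal M'$ such that $y_0\models i(\mathrm{Ax}_\eta)$.

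The map $i$ fixes $V_\gamma$ pointwise. Applying $i$ to the nodes of a branch witnessing that $y_0$ is good shows that $y_0$ is also good for $\mathcal M'$. By (i) in $\mathcal M'$, we have $y_0\models i(Z)$.

View $\mathcal U$ as a tree on $\mathcal M|\lambda$. Take a countable transitive model of $\mathrm{ZFC}^-$ containing it and $z_0$. With $\xi=i(\rho)$ and $\pi$ the identity, this gives an $i(\mathcal M|\rho)$-certificate for $z_0$ of height $i(\lambda)$.

*Step 3: boundedness.* Let $\mathcal H$ be the set of codes for heights of $i(\mathcal M|\rho)$-certificates for those reals $z$ over which lies some tower satisfying $i(Z)$.

Let $g$ be $\mathrm{Col}(\omega,i(\rho))$-generic over $\mathcal M'$. All parameters in the definition of $\mathcal H$ are coded by a single real $a\in\mathcal M'[g]$, and $\mathcal H$ is $\Sigma^1_1(a)$. If every member of $\mathcal H$ were a well-order, $\Sigma^1_1$ boundedness would put their order types below
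$$\omega_1^{\mathrm{CK}}(a)<\omega_1^{\mathcal M'[g]}<i(\lambda).$$
This contradicts Step 2.

So some member of $\mathcal H$ is ill-founded. It gives a branch of the bad tree $i(R)$ whose tower satisfies $i(Z)$. This contradicts (ii) in $\mathcal M'$. ∎

## 5. Proof of Theorem B

In $\mathcal M$, let $B_0,B_1$ witness that $A=p[B_1]$ is $\delta$-universally Baire. Fix $b^*$ from Proposition 5. Still in $\mathcal M$, choose a large regular $\theta$ and an elementary map
$$\sigma:N\to\mathcal M|\theta,$$
where $N$ is countable and transitive and $\delta,\mu,b^*,B_0,B_1\in\mathrm{ran}(\sigma)$.

Let $\bar{\mathcal Y}=\sigma^{-1}(\mathcal Y)$. In $\mathcal M$ this tree is countable, has one root, and gives each node infinitely many immediate successors. So it is isomorphic to $\omega^{<\omega}$, and we identify its branches with reals. Define in $\mathcal M$
$$W=\{y\in[\bar{\mathcal Y}]:\sigma\circ y\text{ is a well-founded tower}\}.$$
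By definition, $W$ is $\mu$-homogeneously Suslin.

Suppose toward a contradiction that $\mathcal M$ satisfies $W=f^{-1}[A]$ for a continuous $f$. Choose a monotone map $F:\bar{\mathcal Y}\to\omega^{<\omega}$ in $\mathcal M$ with
$$f(y)=\bigcup_kF(y(k)).$$
For each $l$, the tree $\{m:|F(m)|<l\}$ is well-founded. So this formula defines a real $f(y)$ for external branches $y$ as well.

The graph of $F$ is a valuation for $N$. Apply Lemma 2(c) to it, using the $\sigma$-pullback strategy and all the axioms of $N$. Copy the resulting tree to $\mathcal M$. This gives elementary maps
$$i:N\to P,\qquad i^*:\mathcal M\to\mathcal M^*,\qquad\sigma^*:P\to i^*(\mathcal M|\theta)$$
with $\sigma^*\circ i=i^*\circ\sigma$.

For $x\in\mathrm{ran}(\sigma)$, write $x^P=i(\sigma^{-1}(x))$. Then $\mathcal Y^P=\bar{\mathcal Y}$, and $i$ fixes this tree pointwise. By Lemma 2(b), $F\in P[G]$ for some $G$ which is $\mathbb B^P$-generic over $P$.

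**Claim.** *If a tower $y$ is good for $P$, then $f(y)\notin p[B_0^P]$. If $y$ is bad for $P$, then $f(y)\notin p[B_1^P]$.*

*Proof.* This is the step that resembles [8]. Since $N$ is countable in $\mathcal M$, the map $i^*$ fixes $N$, its elements, and $F$. Therefore
$$\sigma^*{\restriction}\bar{\mathcal Y}=i^*\circ\sigma{\restriction}\bar{\mathcal Y}=i^*(\sigma{\restriction}\bar{\mathcal Y})\in\mathcal M^*.\tag{3}$$

For a good labelled tree $(R,c)$ of $\mathcal M$, consider the tree of attempts to build $y\in[\bar{\mathcal Y}]$, a branch $t$ of $R$, and a sequence $u$, such that
$$c[t]=\sigma\circ y\qquad\text{and}\qquad(f(y),u)\in[B_0].$$
It is well-founded in $\mathcal M$, since a branch would give $y\in W$ with $f(y)\notin A$.

By elementarity and (3), the corresponding tree is well-founded for every good labelled tree of $\mathcal M^*$, with $\sigma^*{\restriction}\bar{\mathcal Y}$ and $i^*(B_0)$ in place of $\sigma{\restriction}\bar{\mathcal Y}$ and $B_0$. By absoluteness, it has no external branches either.

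Now suppose $(R,c)$ is good in $P$, that $y=c[t]$, and that $(f(y),u)\in[B_0^P]$. Then $\sigma^*(R,c)$ is good in $\mathcal M^*$. The tower $y$, together with the pointwise images of $t$ and $u$ under $\sigma^*$, gives a branch of the corresponding tree. This is a contradiction. The second assertion is symmetric. ∎

Now force with $\mathbb B^P$ over $P[G]$, below $(b^*)^P$. Every tower satisfies the formulas
$$\bigvee\{\dot m:m\text{ is on level }k\text{ of }\bar{\mathcal Y}\}\qquad\text{and}\qquad\neg(\dot m\wedge\dot m')\quad(m,m'\text{ incomparable}).$$
Their negations are therefore good-null, so $(b^*)^P$ lies below each of these formulas. Consequently, the atoms $\dot m$ in the generic filter, for $m\in\bar{\mathcal Y}$, determine a tower. Let $\dot y$ name it.

The product $\mathbb B^P\times\mathbb B^P$ has size $\delta^P$ in $P$. Hence $B_0^P$ and $B_1^P$ project to complements in the two-step extension. So there are $b\le(b^*)^P$, $\epsilon\in\{0,1\}$ and a name $\dot u\in P[G]$ such that, over $P[G]$,
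$$b\Vdash(f(\dot y),\dot u)\in[B_\epsilon^P].$$

In $P[G]$, choose for each $k$ a maximal antichain $D_k$ below $b$ such that each $d\in D_k$

* decides $\dot u{\restriction}k$, and
* satisfies $d\le\dot m$ for some $m\in\bar{\mathcal Y}$ with $|F(m)|\ge k$.

By Lemma 2(a), $\delta^P$ is regular in $P[G]$, and $\mathbb B^P$ is still $\delta^P$-c.c. there. So there is a limit ordinal $\eta\in(\gamma^P,\delta^P)$ such that $b$ and all members of all the $D_k$ lie in $V_\eta^P$.

By the choice of $b^*$, the condition $b$ is neither good-null nor bad-null in $P$. Apply Lemma 3 to $P$, choosing a **good** tower $y$ if $\epsilon=0$ and a **bad** tower $y$ if $\epsilon=1$.

For each $k$, choose $d_k\in D_k$ true in $y$. Let $u_k$ be the value it decides for $\dot u{\restriction}k$. Choose $m_k$ with $d_k\le\dot m_k$ and $|F(m_k)|\ge k$. Since $y$ satisfies no null formula in $V_\eta^P$:

* The formula $d_k\wedge\neg\dot m_k$ is false in $y$. So $m_k$ lies on $y$, and $F(m_k)\subseteq f(y)$.
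* Each $d_k\wedge d_l$ is positive. So the sequences $u_k$ cohere.

Moreover $(F(m_k){\restriction}k,u_k)\in B_\epsilon^P$, because $d_k$ forces this. Hence
$$\Bigl(f(y),\ \bigcup_ku_k\Bigr)\in[B_\epsilon^P].$$
This contradicts the Claim and proves Theorem B. ∎

## 6. Proof of Theorem A and consequences

Let $\Omega$ be the critical point of the top extender of $M_n^\#$. Then $M_n|\Omega$ is countable, tame and iterable, and it is an elementary submodel of $M_n$. So the conclusion of Theorem B holds in $M_n$ at each of its Woodin cardinals.

Work in $M_n$. Let $\delta$ be Woodin, let $A$ be $\delta$-universally Baire, and let $\kappa<\delta$. Apply Theorem B to $\omega^\omega\setminus A$. We obtain a $\kappa$-homogeneously Suslin set $W$ which is not a continuous preimage of $\omega^\omega\setminus A$.

Consider the game in which I and II alternately play the digits of reals $x$ and $y$, and II wins if
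$$x\in A\iff y\in W.$$
The set $A$ is $\delta_0$-universally Baire, and so is $W$ by (F4). This class is closed under Boolean operations and continuous preimages. So the game is determined, by (F3).

A winning strategy for I would continuously reduce $W$ to $\omega^\omega\setminus A$. Thus II has a winning strategy. Regard it as a length-preserving monotone map $\tau:\omega^{<\omega}\to\omega^{<\omega}$. If $(m_s)$ is a $\kappa$-complete homogeneity system for $W$, then $(m_{\tau(s)})$ is one for $A$.

This proves (1). Part (2) follows from (1) and (F4). ∎

**Corollary 6.** *In $M_n$, the homogeneously Suslin sets form a $\sigma$-algebra containing every $\mathbf\Sigma^1_n$ set. Each of them is $\kappa$-homogeneously Suslin for all $\kappa<\delta_0$.*

*Proof.* The $\delta_0$-universally Baire sets form a $\sigma$-algebra, and every $\mathbf\Sigma^1_n$ set is correctly $\mathbf\Delta^1_{n+1}$. Apply Theorem A. ∎

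**Corollary 7.** *$M_1|\delta_0$ satisfies ZFC together with "every analytic set is homogeneously Suslin".*

*Proof.* The homogeneity systems constructed above concentrate on $(\omega\times\mu)^{<\omega}$ for some $\mu<\delta_0$. So they belong to $M_1|\delta_0$ and have the same well-founded towers there. ∎

It is well known that $M_1|\delta_0$ has no inner model with a Woodin cardinal. So in the Koepke–Schindler theorem, the hypothesis "$0^{\rm long}$ does not exist" cannot be weakened to "there is no inner model with a Woodin cardinal".
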